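# An elementary proof of Millionshchikov's classification of filtered deformations of the truncated Witt algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Millionshchikov proved that, for $n\ge16$, the isomorphism classes of filtered deformations of $\mathcal V_n=L_1/L_{n+1}$ are the orbits of $\mathbb K^*$ acting on $\mathbb K^5$ with weights $n-11,\dots,n-7$. We give a short proof from the Jacobi identity. It uses no spectral sequence and no known cohomology computation.

## 1. The theorem

Let $\mathbb K$ be a field of characteristic zero. The Lie algebra $\mathcal V_n$ has basis $E_1,\dots,E_n$ and bracket $[E_i,E_j]_0=(j-i)E_{i+j}$. Throughout, basis vectors of index greater than $n$ are zero. Put $F^i=\operatorname{span}(E_i,E_{i+1},\dots)$. A *(filtered) deformation* of $\mathcal V_n$ is a Lie bracket on the same space such that
$$[E_i,E_j]\in (j-i)E_{i+j}+F^{i+j+1}\qquad\text{for all } i,j.$$

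Rescale the basis by $e_1=E_1$ and $e_i=6\,(i-2)!\,E_i$ for $i\ge2$. Then, for $i,j\ge 2$,
$$[e_1,e_i]_0=e_{i+1},\qquad [e_i,e_j]_0=b_{ij}e_{i+j},\qquad b_{ij}=\frac{6(j-i)\,(i-2)!\,(j-2)!}{(i+j-2)!}.$$
In particular,
$$b_{23}=b_{24}=1,\quad b_{25}=\tfrac9{10},\quad b_{34}=b_{35}=\tfrac1{10},\quad b_{45}=b_{46}=\tfrac1{70},\quad b_{56}=\tfrac1{420}.$$
Call a deformation *normal* if
$$[e_1,e_i]=e_{i+1}\ \ (i\ge2)\qquad\text{and}\qquad [e_2,e_3]=e_5 .$$
For $\alpha\in\mathbb K^*$ and $X=(x_1,\dots,x_5)\in\mathbb K^5$, put
$$\alpha\star X=(\alpha^{n-11}x_1,\ \alpha^{n-10}x_2,\ \dots,\ \alpha^{n-7}x_5).$$

**Theorem.** *Let $n\ge16$.*

**(A)** *For each $X\in\mathbb K^5$ there is exactly one normal deformation $\mathfrak g_X$ with*
$$[e_3,e_4]=\tfrac1{10}e_7+x_1e_{n-4}+x_2e_{n-3}+\dots+x_5e_n. \tag{1}$$
*There are no other normal deformations.*

**(B)** *Every deformation of $\mathcal V_n$ is isomorphic to some $\mathfrak g_X$. The Lie algebras $\mathfrak g_X$ and $\mathfrak g_Y$ are isomorphic if and only if $Y=\alpha\star X$ for some $\alpha\in\mathbb K^*$.*

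*Hence the moduli space $\mathcal M_n$ of filtered deformations of $\mathcal V_n$ is the orbit space $\mathbb K^5/\mathbb K^*$.*

### Previous work

The description of $\mathcal M_n$ is the main theorem of Millionshchikov [M1], published in [M2]. I know of no proof other than his.

The proof in [M1] computes $H^2(\mathcal V_n,\mathcal V_n)$ by a spectral sequence. Its first page requires $H^q(\mathcal V_n)$ for $q\le3$, which is quoted from earlier work building on Goncharova's theorem [G]. The differential $d_5$ is computed by means of ten auxiliary polynomials. The non-vanishing of $d_8$, which is responsible for the bound $n\ge16$, is taken from a theorem of Feigin and Fuchs [FF]. The orbits of a triangular group on the solutions of the deformation equation are then determined.

### What is new

The classification is Millionshchikov's, and the contribution here is the proof.

* All the cohomological input is replaced by one lemma about an explicit linear system. The lemma follows from a recursion and six particular instances of the Jacobi identity. Three of these replace $d_5$. The other three, examined only at the prime $13$, replace the Feigin–Fuchs theorem.
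* The isomorphism problem is reduced to one equation in two generators. Up to rescaling and negligible terms, its solution is unique modulo inner automorphisms.

The proof occupies Sections 2–4 and quotes no result from the literature. It does use several known ideas. Bases with $[e_1,e_i]=e_{i+1}$ and formula (2) below go back to Vergne [V] and Khakimdjanov [Kh]. The Jacobi equations in such bases are studied, for example, in [Bu] and [M3]. Benoist [Be] used generators satisfying $[e_2,e_3]=e_5$. Comparing two brackets in the lowest weight where they differ is standard [NR]. The polynomials in (4) and (7) also occur in [M1], as coefficients of differentials.

## 2. A linear system

Fix $n\ge16$ and $\mu\ge1$, and put $N=n-\mu$. Consider unknowns $a_{ij}=-a_{ji}$, for $i,j\ge2$ and $i+j\le N$, with $a_{23}=0$. Put
$$
\begin{aligned}
J_{ijk}={}&b_{jk}\,a_{i,j+k}-b_{ik}\,a_{j,i+k}+b_{ij}\,a_{k,i+j}\\
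&+b_{i,j+k+\mu}\,a_{jk}-b_{j,i+k+\mu}\,a_{ik}+b_{k,i+j+\mu}\,a_{ij}.
\end{aligned}
$$
This expression is alternating in $i,j,k$. Let $S_\mu$ be the following system, in which all indices are at least $2$:
$$a_{ij}=a_{i+1,j}+a_{i,j+1}\qquad(i+j<N), \tag{P}$$
$$J_{ijk}=0\qquad(i+j+k\le N). \tag{J}$$
We shall see in Section 3 that this is the linearized Jacobi identity.

By induction on $j-i$, the Pascal rule (P) has exactly one skew solution with prescribed values $u_h=a_{h,h+1}$, where $2h+1\le N$. It is
$$a_{ij}=\sum_{0\le 2l<j-i}(-1)^l\binom{j-i-1-l}{l}u_{i+l}\qquad(i<j). \tag{2}$$
Thus $a_{ij}$ is an integer combination of those $u_h$ with $2h+1\le i+j$. If $i+j=2h+1$, the coefficient of $u_h$ is $(-1)^{h-i}$, whether $i<j$ or $i>j$.

We have $u_2=0$. Write $p,q,r,s,t$ for $u_3,\dots,u_7$, so that $p=a_{34}$.

**Lemma 1.** *If $7\le N\le11$, then $S_\mu$ has exactly one solution for each value of $p$. For all other $N$ it has only the zero solution.*

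**Proof.** For $N<7$ this follows from (2). Let $N\ge7$.

*Step 1: $p$ determines the solution.* Let $h\ge4$ with $2h+1\le N$, and put $k=2h-4$. Then $J_{23k}$ is a rational linear form in $u_3,\dots,u_h$. Only its first three terms contain $u_h$, and the coefficient of $u_h$ is $(-1)^h\gamma_k$, where
$$\gamma_k=b_{3k}+b_{2k}+b_{23}=\frac{(k-2)(k+3)(k+5)}{(k-1)k(k+1)}\ne0. \tag{3}$$
So the equations $J_{234}=J_{236}=J_{238}=\dots=0$ determine $q,r,s,\dots$ successively, as rational multiples of $p$.

*Step 2: if $N\le11$, every $p$ occurs.* The only possible equations (J) have indices $234$, $235$, $236$ and $245$. Step 1 solves the first and third.

The numbers $b_{ij}$ satisfy the rule (P), because $\operatorname{ad}e_1$ is a derivation of every $\mathcal V_n$. Applying (P) for $a$ and $b$ to each of the six terms gives
$$J_{ijk}=J_{i+1,j,k}+J_{i,j+1,k}+J_{i,j,k+1}\qquad (i+j+k<N).$$
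Hence $J_{235}=J_{234}$ and $J_{245}=J_{235}-J_{236}$ whenever these are defined. So the other two equations hold as well.

It remains to exclude a solution with $N\ge12$ and $p=1$. Suppose there is one. By Step 1 it is rational.

*Step 3: necessarily $\mu=1$.* Put $m=\mu+7$. Substituting (2) gives
$$
\begin{aligned}
J_{234}&=\tfrac1{10}(q-3)-(1-q)+q+b_{2,m},\\
J_{245}&=\tfrac1{70}(-5+6q-r)-\tfrac9{10}(q-r)+r+b_{2,m+2}\,q+b_{4,m},\\
J_{345}&=\tfrac1{70}(1-4q+3r)-\tfrac1{10}(q-2r)+\tfrac1{10}r+b_{3,m+2}\,q-b_{4,m+1}+b_{5,m}.
\end{aligned}
$$
The equation $J_{234}=0$ says that
$$q=\frac{13m^2-73m+120}{21\,m(m-1)}.$$
The unknown $r$ cancels in $110J_{345}-20J_{245}$. With $\Pi=(m-1)m(m+1)(m+2)(m+3)$, we obtain
$$
\begin{aligned}
0&=3+110\,b_{5,m}-110\,b_{4,m+1}-20\,b_{4,m}-\bigl(1+20\,b_{2,m+2}-110\,b_{3,m+2}\bigr)q\\
&=3-\frac{120(13m^2-79m+174)}{\Pi}-\frac{m^3+126m^2-289m+666}{(m+1)(m+2)(m+3)}\,q .
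\end{aligned}
$$
Inserting $q$ and multiplying by $21\Pi/50$ gives
$$0=m^5-25m^4+263m^3-1559m^2+5640m-10368,$$
that is,
$$(m-8)(m^2-4m+27)(m^2-13m+48)=0. \tag{4}$$
Both quadratic factors have negative discriminant. So $m=8$, which means $\mu=1$ and $N=n-1\ge15$.

*Step 4: $\mu=1$ is impossible.* Let $\mathcal O$ be the ring of rational numbers with denominator prime to $13$. For $m=8$ we have $q=46/147$, and $J_{245}=0$ gives $396r=59q+13$. So $q,r\in\mathcal O$, with $q\equiv5$ and $r\equiv8\pmod{13}$. Next,
$$
\begin{aligned}
0=J_{238}={}&\tfrac5{84}(-7+15q-10r+s)-\tfrac9{14}(1-5q+6r-s)-(r-s)\\
&+\tfrac5{11}(1-3q+r)-\tfrac2{55}(3q-4)\\
={}&\frac{143\,s}{84}+\frac{345q-458r-89}{84}+\frac{25r-81q+33}{55}.
\end{aligned}
$$
Modulo $13$, the last two numerators are $0$ and $-3$. Since $143=11\cdot13$, it follows that
$$s\in M:=\tfrac1{13}\mathcal O,\qquad s\notin\mathcal O. \tag{5}$$

We now compute two more equations modulo the $\mathcal O$-module $M$. By the formula for $b_{ij}$, we have $b_{ij}\in\mathcal O$ for $i+j\le14$ and $b_{ij}\in M$ for $i+j=16$. By (2),
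$$a_{ij}\in\mathcal O\ \ (i+j\le12),\qquad a_{3,10}\in-s+\mathcal O,\qquad a_{i,15-i}\in(-1)^{7-i}t+M.$$
Therefore, modulo $M$,
$$
\begin{aligned}
0=J_{456}&\equiv-(b_{56}+b_{46}+b_{45})\,t=-\tfrac{13}{420}\,t,\\
0=J_{2,3,10}&\equiv-\gamma_{10}\,t-b_{2,14}\,s=-\tfrac{4\cdot13}{33}\,t-\tfrac{36}{7\cdot13}\,s .
\end{aligned}
$$
The first line gives $13t\in M$. The second then gives $s/13\in M$, that is, $s\in\mathcal O$. This contradicts (5). ∎

## 3. Proof of (A)

A skew bilinear map $\psi$ has *weight* $\mu$ if $\psi(e_i,e_j)\in\mathbb Ke_{i+j+\mu}$ for all $i,j$. Write the bracket of a deformation as $\psi_0+\psi_1+\psi_2+\cdots$, where $\psi_0=[\ ,\ ]_0$ and $\psi_\mu$ has weight $\mu$. Put
$$(\varphi\circ\psi)(x,y,z)=\sum_{\rm cyclic}\varphi(x,\psi(y,z)),\qquad d\psi=\psi\circ\psi_0+\psi_0\circ\psi .$$
The Jacobi identity says that
$$d\psi_\mu+\sum_{0<\kappa<\mu}\psi_\kappa\circ\psi_{\mu-\kappa}=0\qquad(\mu\ge1). \tag{6}$$

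Call $\psi$ *reduced* if $\psi(e_1,\cdot)=0$ and $\psi(e_2,e_3)=0$. A deformation is normal exactly when all its $\psi_\mu$ with $\mu\ge1$ are reduced. If $\psi$ is reduced and $\psi(e_i,e_j)=a_{ij}e_{i+j+\mu}$, then for $i,j,k\ge2$,
$$
\begin{aligned}
d\psi(e_1,e_i,e_j)&=(a_{ij}-a_{i+1,j}-a_{i,j+1})\,e_{i+j+1+\mu},\\
d\psi(e_i,e_j,e_k)&=J_{ijk}\,e_{i+j+k+\mu}.
\end{aligned}
$$
So the reduced *cocycles* of weight $\mu$, meaning the reduced $\psi$ with $d\psi=0$, are exactly the solutions of $S_\mu$.

*Uniqueness.* Take two distinct normal deformations, and let $\mu$ be the lowest weight in which they differ. By (6), their difference in weight $\mu$ is a nonzero reduced cocycle. By Lemma 1, we have $n-11\le\mu\le n-7$, and this cocycle is nonzero on $(e_3,e_4)$. Hence a normal deformation is determined by $[e_3,e_4]$.

Taking one of the two deformations to be $\mathcal V_n$ itself shows that every normal deformation has $\psi_\mu=0$ for $0<\mu<n-11$. So $[e_3,e_4]$ always has the form (1).

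*Existence.* By Lemma 1 there is a sum $\psi$ of reduced cocycles of weights $n-11,\dots,n-7$ with
$$\psi(e_3,e_4)=x_1e_{n-4}+\dots+x_5e_n.$$
We have $\psi(e_i,e_j)=0$ unless $7\le i+j\le11$. So $\psi$ takes values in $F^{n-4}\subset F^{12}$, and $\psi(\cdot,F^{12})=0$. Thus $\psi\circ\psi=0$, and $\psi_0+\psi$ satisfies the Jacobi identity. ∎

## 4. Proof of (B)

In any deformation, put
$$R(v,w)=[w,[v,w]]-[v,[v,[v,w]]].$$

**Lemma 2.** *For $1\le\mu\le n-5$ there is a nonzero linear form $\lambda_\mu$ on $\mathbb K^2$ with the following property. In any deformation, let $v\in e_1+F^2$ and $w\in e_2+F^3$, and let*
$$v'\in v+\xi E_{\mu+1}+F^{\mu+2},\qquad w'\in w+\eta E_{\mu+2}+F^{\mu+3}.$$
*Then $R(v',w')\equiv R(v,w)+\lambda_\mu(\xi,\eta)E_{\mu+5}\pmod{F^{\mu+6}}$.*

**Proof.** Expand $R(v',w')$ in the increments $v'-v$ and $w'-w$. Terms with two or more increments lie in $F^{2\mu+5}\subset F^{\mu+6}$. Terms with one increment lie in $F^{\mu+5}$. Modulo $F^{\mu+6}$ they can be computed in $\mathcal V_n$ from the leading terms $E_1$, $6E_2$, $\xi E_{\mu+1}$ and $\eta E_{\mu+2}$. This defines $\lambda_\mu$. We find
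$$\lambda_\mu(0,1)=6(1-\mu)+6(\mu+1)^2-(\mu+1)(\mu+2)(\mu+3)=-(\mu-1)(\mu^2+\mu+6), \tag{7}$$
which is nonzero for $\mu\ge2$. For $\mu=1$,
$$\lambda_1(1,0)E_6=-[E_2,12E_4]_0-[E_1,[E_2,6E_3]_0]_0=-48E_6\ne0.\qquad∎$$

Call $(v,w)$ a *normal pair* if $v\notin F^2$, $w\in F^2\setminus F^3$ and $R(v,w)=0$. If the leading terms of $v$ and $w$ are $\alpha e_1$ and $\beta e_2$, then
$$R(v,w)\equiv\alpha\beta(\beta-\alpha^2)e_5\pmod{F^6},$$
so $\beta=\alpha^2$. The vectors
$$f_1=v,\qquad f_i=(\operatorname{ad}v)^{i-2}w\quad(i\ge2)$$
therefore satisfy $f_i\in\alpha^ie_i+F^{i+1}$. They also satisfy $[f_1,f_i]=f_{i+1}$ for $i\ge 2$, and $[f_2,f_3]=f_5$. So $f_1,\dots,f_n$ is a basis whose structure constants are those of a normal deformation.

By (A), this normal deformation is $\mathfrak g_Y$ for a unique $Y$, which we call the *parameter* of the pair. For $c\in\mathbb K^*$, the rescaled pair $(cv,c^2w)$ is normal and gives the basis $c^if_i$. By (1), its parameter is $c^{-1}\star Y$. In particular, points of one orbit give isomorphic algebras.

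*Every deformation has a normal pair.* Start from $(e_1,e_2)$, for which $R\in F^6$. For $\mu=1,\dots,n-5$ in turn, Lemma 2 lets us correct the pair so that $R\in F^{\mu+6}$. At the end, $R\in F^{n+1}=0$. So every deformation is isomorphic to some $\mathfrak g_X$.

*Isomorphic algebras have parameters in the same orbit.* The filtration is intrinsic to a deformation $\mathfrak g$:
$$F^3=[\mathfrak g,\mathfrak g],\qquad F^{i+1}=[\mathfrak g,F^i]\ \ (i\ge3),\qquad F^2=\{z:[z,F^3]\subset F^5\}.$$
Hence an isomorphism $\mathfrak g_Y\to\mathfrak g_X$ sends $(e_1,e_2)$ to a normal pair $(v,w)$ in $\mathfrak g_X$ with parameter $Y$. Rescale the pair so that $v\in e_1+F^2$ and $w\in e_2+F^3$. This moves $Y$ within its orbit. We show that now $Y=X$.

Suppose that for some $\mu$ with $1\le\mu\le n-5$,
$$v\in e_1+\xi E_{\mu+1}+F^{\mu+2},\qquad w\in e_2+\eta E_{\mu+2}+F^{\mu+3}.$$
Since $R(v,w)=R(e_1,e_2)=0$, Lemma 2 shows that $(\xi,\eta)$ lies on the line $\ker\lambda_\mu$.

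The automorphism $\exp(c\operatorname{ad}E_\mu)$ of $\mathfrak g_X$ takes $(v,w)$ to a normal pair of the same form and with the same parameter. It adds
$$c\,\bigl(1-\mu,\ 6(2-\mu)\bigr)$$
to $(\xi,\eta)$. The nonzero vector $(1-\mu,\,6(2-\mu))$ therefore lies in $\ker\lambda_\mu$ and spans it. So a suitable $c$ makes $\xi=\eta=0$, and we can pass from $\mu$ to $\mu+1$.

After the step $\mu=n-5$, we have $v\in e_1+F^{n-3}$ and $w\in e_2+F^{n-2}$. Then $f_i\in e_i+F^{i+n-4}$ for all $i$. Hence $f_i=e_i$ for $i\ge5$, and $[f_3,f_4]=[e_3,e_4]$. By (1), $Y=X$. This completes the proof of the theorem. ∎

## 5. Complements

This section is not needed for the theorem. It recovers the statements that accompany the classification in [M1].

**Coordinates.** The canonical representatives in [M1] are normal and satisfy $[E_3,E_4]=E_7-3\sum_i x_iE_{n-5+i}$. So the coordinates used there agree with ours up to nonzero constant factors.

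**The identification $\mathbb K^5=\bigoplus_{\mu>0}H^2_{(\mu)}(\mathcal V_n,\mathcal V_n)$.** Let $\psi$ be a cocycle of weight $\mu\ge1$. For a linear map $\varphi$ with $\varphi e_i\in\mathbb Ke_{i+\mu}$, put
$$\delta\varphi(x,y)=[\varphi x,y]_0+[x,\varphi y]_0-\varphi[x,y]_0.$$
Given $\varphi e_1=\xi E_{\mu+1}$ and $\varphi e_2=\eta E_{\mu+2}$, the condition $(\psi+\delta\varphi)(e_1,\cdot)=0$ defines $\varphi e_3,\varphi e_4,\dots$ recursively. If $\mu>n-5$, then $\psi+\delta\varphi$ is already reduced, and so is zero by Lemma 1. If $\mu\le n-5$, then
$$(\psi+\delta\varphi)(e_2,e_3)=(\text{const}+\lambda_\mu(\xi,\eta))E_{\mu+5},$$
and we can make this vanish. When $\psi=0$, its vanishing forces $\varphi\in\mathbb K\operatorname{ad}E_\mu$, and so $\delta\varphi=0$. Thus each cohomology class contains exactly one reduced cocycle. By Lemma 1, $H^2_{(\mu)}$ is one-dimensional for $n-11\le\mu\le n-7$ and is zero for all other $\mu>0$.

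**Corollary.** *For even $n\ge16$, the algebra $\mathfrak g_X$ is symplectic if and only if $x_1=0$.*

**Proof.** The normal deformation of $\mathcal V_{n+1}$ with parameter $(y_1,\dots,y_5)$ has quotient $\mathfrak g_{(0,y_1,\dots,y_4)}$ by $F^{n+1}$. So, by the theorem, $x_1=0$ if and only if $\mathfrak g_X\cong\mathfrak h/F^{n+1}$ for some deformation $\mathfrak h$ of $\mathcal V_{n+1}$.

Given such an $\mathfrak h$, the coefficient of $E_{n+1}$ in its bracket defines a closed 2-form on $\mathfrak h/F^{n+1}$. Its value on $(E_i,E_j)$ is $j-i\neq0$ for $i+j=n+1$ and is $0$ for $i+j>n+1$. So it is nondegenerate.

Conversely, let $\omega$ be a symplectic form on $\mathfrak g_X$, and put $\omega_{ij}=\omega(e_i,e_j)$. Let $\ell$ be the largest value of $i+j$ with $\omega_{ij}\ne0$. Nondegeneracy gives $\ell\ge n+1$. Closedness on $(e_1,e_i,e_j)$ gives
$$\omega_{i+1,j}+\omega_{i,j+1}=b_{ij}\,\omega_{1,\ell-1}\qquad(i,j\ge2,\ i+j=\ell-1).$$
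Suppose $\omega_{1,\ell-1}=0$. Then $\omega_{i,\ell-i}=(-1)^iu$ for $2\le i\le\ell-2$, with $u\ne0$. Skew symmetry makes $\ell$ odd, and $\omega_{2,\ell-2}\neq0$ gives $\ell\le n+2$. So $\ell=n+1$. Closedness on $(e_2,e_3,e_{n-4})$ now gives $\gamma_{n-4}u=0$, contradicting (3).

Hence $\omega_{1,\ell-1}\ne0$, so $\ell=n+1$, and we may scale $\omega$ so that $\omega_{1n}=1$. The same argument, applied to the numbers $\omega_{ij}-b_{ij}$ with $i,j\ge 2$ and $i+j=n+1$, shows that they vanish. So the central extension of $\mathfrak g_X$ defined by $\omega$ is a deformation $\mathfrak h$ of $\mathcal V_{n+1}$. ∎
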